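\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the density of graphs with a good edge-labelling: \\ a proof by one injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple graph is good if its edges can be given real labels
so that no two nondecreasing paths have the same start and the same end.
Mehrabian proved that nearly regular good graphs on $n$ vertices have at most $n^{1+o(1)}$ edges.
We prove this theorem, with an explicit constant and no regularity assumption, by a single injection:
distinct sets of edges of a good graph define distinct permutations of its vertices.
A good graph with $m$ edges therefore satisfies $2^m \le n!$.
A variant of the injection recovers the sharp bound $m \le \frac12 n\log_2 n$
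of Mehrabian, Mitsche and Pra{\l}at.
\end{abstract}

\section{Introduction}
Assign a real label to each edge of a finite simple graph.
The assignment is a \emph{good edge-labelling} if every path with nondecreasing labels
is determined by its first and last vertices.
Graphs that have such a labelling are called \emph{good}, and the others \emph{bad}.
The definition comes from work of Bermond, Cosnard and P\'erennes~\cite{origin} on wavelength assignment.

How many edges can a good graph on $n$ vertices have?
Ara\'ujo, Cohen, Giroire and Havet~\cite{gn} placed the answer between $\Omega(n\log n)$ and $O(n^{3/2})$.
The main theorem of Mehrabian~\cite{source} lowers the upper bound to $n^{1+o(1)}$
when the ratio of maximum to average degree is bounded.
Mehrabian, Mitsche and Pra{\l}at~\cite{mmp} then obtained $\frac12 n\log_2 n$ for all good graphs,
a bound attained by hypercubes.
They insert the edges in order of label and count the nondecreasing walks ending at each vertex.
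This leads to a game in which each move replaces two numbers $a,b$ by $a+b,a+b$.
The simplest earlier proofs we know are two short analyses of this process.
One, from the solution of an olympiad problem about the same game~\cite{imo},
notes that each move multiplies the product of all the numbers by at least $4$.
The other, by Carnevale, Casteigts and Schindl~\cite{ccs},
shows that the sets of vertices that can already reach the two ends of a new edge are disjoint,
deduces that one of them at least doubles,
and counts doublings to get $O(n\log n)$.

We give a proof that needs no growth process.
Regard each edge as a transposition, and multiply the members of a set of edges in order of label.
If the labelling is good, the set can be read off from the product,
so a good graph with $m$ edges has $2^m\le n!$.
The short proofs above attach a changing quantity to each vertex,
establish its recurrence, estimate its growth in one step, and combine the estimates.
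Here one direct use of the definition replaces these four steps.
The only ingredient we keep is the preliminary remark, also needed there,
that nondecreasing trails are paths.
Mehrabian's theorem follows in one line (Theorem~\ref{thm:main}).
We then rederive his corollary on girth,
and show that the same idea yields the sharp bound of~\cite{mmp}.

The injection combines two known ideas.
Exchanging tokens along edges in order of label is Friedgut's proof of the
Graham--Kleitman theorem on long increasing trails,
reported by Winkler~\cite{winkler} (see also~\cite[Section~1]{ll}).
That proof performs every exchange, whereas we let the set of exchanges vary.
The second idea is folklore about switching networks such as the butterfly:
if routes from inputs to outputs are unique,
then different settings of the switches realise different permutations.
A related result in the opposite direction is due to Klein~\cite{klein},
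who builds a good graph with $n$ vertices and $m$ edges
from any Boolean interval of $2^m$ permutations in the Bruhat order of $S_n$.
We are not aware of an earlier use of the injection to bound the size of good graphs.

\section{The Proofs}
A \emph{trail} is a walk that repeats no edge; trails and paths may have length zero.
As noted in~\cite{source}, under a good edge-labelling \emph{every nondecreasing trail is a path}.
Otherwise a shortest segment of the trail between two visits to one vertex
is a cycle $w_0w_1\dots w_\ell$, with $w_\ell=w_0$ and $\ell\ge3$.
Then $w_1w_2\dots w_\ell$ and the single edge $w_1w_0$
are different nondecreasing paths from $w_1$ to $w_0$.

\begin{lemma}\label{lem:core}
If a good graph has $n$ vertices and $m$ edges, then $2^m\le n!$.
\end{lemma}

\begin{proof}
Fix a good edge-labelling, list the edges in nondecreasing order of label (breaking ties arbitrarily),
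and place on each vertex a token bearing its name.
Given a set $S$ of edges, go through its members in the listed order,
exchanging the tokens at the two ends of each.
Every token travels along a nondecreasing trail, hence along a nondecreasing path,
so its route is determined by its name and its final position.
But $S$ is the set of edges used by these routes.
Thus the $2^m$ sets $S$ give different final arrangements of the tokens,
and there are only $n!$ arrangements.
\end{proof}

The main theorem of~\cite{source} asserts that for all positive integers $t$ and $c$,
some $\epsilon(t,c)>0$ has the following property:
an $n$-vertex graph with average degree $\overline d$ and maximum degree at most $c\overline d$
is bad whenever $\epsilon(t,c)\,\overline d^{\,t}>n$.
We obtain this with $\epsilon(t,c)=(2t)^{-t}$, whatever the maximum degree.

\begin{theorem}\label{thm:main}
Let $t$ be a positive integer, and let $G$ be a graph with $n$ vertices and average degree $\overline d$.
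If $(2t)^{-t}\,\overline d^{\,t}>n$, then $G$ is bad.
\end{theorem}

\begin{proof}
If $G$ is good, then $2^{n\overline d/2}\le n!\le n^n$ by Lemma~\ref{lem:core}.
Since $2^x\ge x$ for all real $x$,
\[
n\ \ge\ 2^{\overline d/2}\ =\ \left(2^{\overline d/(2t)}\right)^t\ \ge\ (2t)^{-t}\,\overline d^{\,t}.
\qedhere
\]
\end{proof}

This completes the proof of the main theorem.
Its corollary in~\cite{source}, which answered a question of Bode, Farzad and Theis~\cite{bft},
follows from the lemma by Erd\H{o}s's standard deletion argument.

\begin{corollary}
Every integer $g\ge3$ is the girth of some bad graph.
\end{corollary}

\begin{proof}
Join each pair of $n$ vertices independently with probability $p=n^{1/g-1}$.
The expected number of edges is $(n-1)n^{1/g}/2$,
and the expected number of cycles shorter than $g$ is at most $\sum_{3\le i<g}(np)^i\le gn$.
Deleting an edge from each such cycle leaves, for some outcome,
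at least $(n-1)n^{1/g}/2-gn$ edges.
For large $n$ this exceeds $n\log_2 n$, so the remaining graph is bad by Lemma~\ref{lem:core}.
Adding a disjoint $g$-cycle keeps it bad and makes the girth exactly $g$.
\end{proof}

Lemma~\ref{lem:core} gives $m\le n\log_2 n$, which is twice the sharp bound.
To remove the factor of two, it is enough to use more tokens.

\begin{theorem}[Mehrabian, Mitsche and Pra{\l}at~\cite{mmp}]
If a good graph has $n$ vertices and $m$ edges, then $m\le\frac12 n\log_2 n$.
\end{theorem}

\begin{proof}
List the edges as before, and start with $kn$ distinguishable tokens, $k$ on each vertex.
For every edge in turn, collect the $2k$ tokens at its ends and return $k$ of them to each end.
The whole procedure can be carried out in $\binom{2k}{k}^m$ ways.
Again each token follows a nondecreasing trail, so its final position determines its route.
The routes tell us which tokens crossed each edge, and hence determine every choice made.
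There are at most $n^{kn}$ final placements, so
\[
\left(\frac{4^k}{2k+1}\right)^m\ \le\ \binom{2k}{k}^m\ \le\ n^{kn}.
\]
Taking $k$th roots and letting $k\to\infty$ gives $4^m\le n^n$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{gn}
J.~Ara\'ujo, N.~Cohen, F.~Giroire and F.~Havet,
Good edge-labelling of graphs,
\emph{Discrete Appl. Math.} 160 (2012), 2502--2513.

\bibitem{origin}
J.-C.~Bermond, M.~Cosnard and S.~P\'erennes,
Directed acyclic graphs with the unique dipath property,
\emph{Theoret. Comput. Sci.} 504 (2013), 5--11.

\bibitem{bft}
M.~Bode, B.~Farzad and D.~O.~Theis,
Good edge-labelings and graphs with girth at least five,
arXiv:1109.1125 (2011).

\bibitem{ccs}
D.~Carnevale, A.~Casteigts and D.~Schindl,
Structural lemmas on temporal connectivity,
arXiv:2606.15606 (2026), Section~3.4.

\bibitem{imo}
55th International Mathematical Olympiad,
\emph{Shortlisted Problems with Solutions} (2014), Problem~C2.

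\bibitem{klein}
F.~Klein,
The dyadic Bruhat hypercubes are optimal,
arXiv:2612.04841 (2026).

\bibitem{ll}
M.~Lavrov and P.-S.~Loh,
Hamiltonian increasing paths in random edge orderings,
arXiv:1403.0948 (2014).

\bibitem{source}
A.~Mehrabian,
On the density of nearly regular graphs with a good edge-labelling,
arXiv:1110.2391 (2011).

\bibitem{mmp}
A.~Mehrabian, D.~Mitsche and P.~Pra{\l}at,
On the maximum density of graphs with good edge-labellings,
arXiv:1211.2641 (2012).

\bibitem{winkler}
P.~Winkler,
Puzzled: solutions and sources,
\emph{Commun. ACM} 51(9) (2008).

\end{thebibliography}

\end{document}
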